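\documentclass{article}

\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Cor}{Corollary}
\newtheorem{Question}{Question}

\begin{document}
\title{Displaceable hypersurfaces need not have nearby closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On closed and on convex symplectic manifolds, a displaceable set has finite Hofer-Zehnder capacity, so almost every hypersurface in a displaceable family carries a closed characteristic. We show that this principle is false on general symplectic manifolds. In every dimension $2n\ge 6$ we construct a displaceable family of stable hypersurfaces, filling an open set, none of which carries a closed characteristic. In particular, a set of arbitrarily small displacement energy can have infinite Hofer-Zehnder capacity. In dimension four we obtain a stably displaceable example. The construction is explicit and uses neither an $h$-principle nor holomorphic curves. Its main tool also gives a positive result on every symplectic manifold: a compact union of stably displaceable fibers of a proper Poisson commuting map is stably displaceable.
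\end{abstract}

\section{Introduction}
One of the main ways to find periodic orbits of an autonomous Hamiltonian system is to displace its energy levels. The displacement energy $e$ of a set measures the cost of moving it off itself. The Hofer-Zehnder capacity $c_{HZ}$ measures how large a Hamiltonian supported in the set can be before fast periodic orbits appear. Hofer \cite{H} proved that
\begin{equation}
c_{HZ}\le e
\end{equation}
for subsets of $\mathbb{R}^{2n}$. For existence questions, the qualitative part of this inequality is what matters:
\begin{equation}
\textrm{displaceable}\ \Longrightarrow\ c_{HZ}<\infty\ \Longrightarrow\ \textrm{almost existence}.
\end{equation}
Here almost existence means that almost every member of a family of closed hypersurfaces foliating a collar carries a closed characteristic. The second implication holds on all symplectic manifolds (\cite{HZ,MS}).

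The first implication has been proved in increasing generality. After the work of Schwarz \cite{Sw}, Frauenfelder-Schlenk \cite{FS} and Frauenfelder-Ginzburg-Schlenk \cite{FGS} on aspherical manifolds, Usher \cite{U1} obtained (1) on all closed symplectic manifolds, and Sugimoto \cite{Su} obtained it on all convex ones. Schlenk \cite{Sc} proved $c_{HZ}\le 4e$ on geometrically bounded manifolds, and he only needed the set to be displaceable after multiplication by the zero section of $T^*S^1$. The survey \cite[Section 2.3.3]{CHLS} raises the possibility that (1) holds on all symplectic manifolds, and Usher asked about the non-compact case in \cite{U1}.

Almost existence does fail on some closed manifolds. The first example is Zehnder's torus \cite{Z}, and many more were found by Usher \cite{U2}. By the results above, none of these examples is displaceable. It is also known that Lagrangian rigidity can fail without geometric boundedness. Muller \cite{Mul} and Murphy \cite{Mur} constructed displaceable closed exact Lagrangians, and an example of Sikorav shows that the Hofer distance between Lagrangians can vanish (see \cite{Ch}). These results do not concern closed characteristics.

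In this paper we show that displaceability alone gives no closed characteristics at all, even on nearby hypersurfaces. Thus what fails on general manifolds is the whole principle (2), and not merely the constant in (1).

The proof has two ingredients. The first is a way to displace a union of pieces, provided that they are cut out by Poisson commuting functions. It combines the commutator estimate for Hofer's norm, which goes back to Sikorav and Eliashberg-Polterovich \cite{EP}, with the suspension of Hamiltonian loops used by Polterovich \cite{P}. It may be seen as a geometric counterpart of the Floer-theoretic results of Entov-Polterovich \cite{EnP} and Varolgunes \cite{V} on commuting sets.

The second ingredient is a symplectic four-manifold which contains Zehnder's hypersurface and is the union of two copies of $(\textrm{annulus})\times\mathbb{C}$. The hypersurface splits into two commuting pieces, and each piece can be translated away inside one of the two copies. This local displacement is of the same kind as in McDuff's method of probes \cite{Mc}.

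\section{Main results}
Unless stated otherwise, symplectic manifolds are connected and have no boundary. We write $S^1=\mathbb{R}/\mathbb{Z}$ and $T^k=(S^1)^k$. The Hamiltonian vector field of a function $H$ on $(M,\omega)$ is given by $\omega(X_H,\cdot)=-dH$. We write $\textrm{Ham}^c(M)$ for the group of time-one maps $\phi_H$ of compactly supported Hamiltonians $H:[0,1]\times M\to\mathbb{R}$. For $A\subset M$, put
\begin{equation*}
e(A,M)=\inf\Big\{\int_0^1(\max H_t-\min H_t)\,dt\ \Big|\ \phi_H(A)\cap A=\emptyset\Big\}.
\end{equation*}

\begin{Def}
A set $A\subset M$ is displaceable if $e(A,M)<\infty$. It is stably displaceable if, for some $k\ge0$, the product of $A$ with the zero section $T^k$ is displaceable in $M\times T^*T^k$.
\end{Def}

Let $\mathcal{H}(A)$ be the set of smooth functions $H\ge0$ with compact support in $A$ which take each of the values $0$ and $\max H$ on a non-empty open set. The Hofer-Zehnder capacity $c_{HZ}(A)$ is the supremum of $\max H$ over those $H\in\mathcal{H}(A)$ that have no non-constant periodic orbit of period less than $1$. If only contractible orbits are excluded, one obtains the $\pi_1$-sensitive capacity $c^{\circ}_{HZ}(A,M)\ge c_{HZ}(A)$.

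A closed characteristic of a hypersurface $\Sigma$ is a closed leaf of $\ker(\omega|_\Sigma)$. The hypersurface is called stable if it has a $1$-form $\lambda$ which is non-zero on $\ker(\omega|_\Sigma)$ and satisfies $\ker(\omega|_\Sigma)\subset\ker d\lambda$.

Our starting point is the following theorem. In it, convex means exhausted by compact domains with convex contact type boundary.

\begin{Thm}[Usher \cite{U1}, Sugimoto \cite{Su}]
If $M$ is closed or convex, then $c^{\circ}_{HZ}(A,M)\le e(A,M)$ for every $A\subset M$.
\end{Thm}

The weakest dynamical form of the question whether this extends to all manifolds is the following.

\begin{Question}
Suppose that a displaceable collar in a symplectic manifold is foliated by closed hypersurfaces. Must at least one of them carry a closed characteristic?
\end{Question}

Our main theorem gives a negative answer.

\begin{Thm}
Let $n\ge3$ and $\delta>0$. There are a $2n$-dimensional symplectic manifold $M$ and a compact submanifold
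\begin{equation*}
A=T^{n+1}\times\{r\in\mathbb{R}^{n-1}\mid |r|\le\epsilon\}\subset M
\end{equation*}
with the following properties.
\begin{enumerate}
\item $e(A,M)<\delta$.
\item No smooth Hamiltonian on $A$ which depends only on $r$ has a non-constant periodic orbit, of any period or homotopy class.
\item For every $0<c\le\epsilon$, the closed connected hypersurface $\Sigma_c=\{|r|=c\}$ is stable and has no closed characteristic.
\end{enumerate}
\end{Thm}

By (2) of Theorem 2, the functions of $r$ in $\mathcal{H}(A)$ are all admissible, whatever their maximum. This gives the next corollary.

\begin{Cor}
In every dimension $2n\ge6$ there are sets with $c_{HZ}=c^{\circ}_{HZ}=\infty$ and arbitrarily small displacement energy. Hence there is no function $\varphi:[0,\infty)\to[0,\infty)$ for which $c_{HZ}\le\varphi(e)$ holds on all symplectic manifolds of dimension $2n$.
\end{Cor}

In dimension four, we show that Schlenk's theorem \cite{Sc} fails without geometric boundedness.

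\begin{Thm}
There are a symplectic four-manifold $W$ and a submanifold $C=T^3\times[-\epsilon,\epsilon]\subset W$ such that $C\times S^1$ is displaceable in $W\times T^*S^1$, and no hypersurface $T^3\times\{c\}$ has a closed characteristic.
\end{Thm}

\begin{Rem}
{\rm The displacing isotopies have compact support, so $M$ and $W$ may be taken to be interiors of compact symplectic manifolds with boundary. The symplectic form is not exact on our hypersurfaces. They are therefore not of contact type, and we make no claim about the Weinstein conjecture. We also do not decide Question 1 itself in dimension four.}
\end{Rem}

The displacement in Theorems 2 and 3 comes from a general mechanism. It also proves the following result, which needs no assumption on $M$.

\begin{Thm}
Let $M$ be a symplectic manifold, and let $\Phi:M\to\mathbb{R}^d$ be a proper smooth map whose components Poisson commute. Let $B\subset\mathbb{R}^d$ be compact. If $\Phi^{-1}(b)$ is stably displaceable for every $b\in B$, then $\Phi^{-1}(B)$ is stably displaceable.
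\end{Thm}

Entov and Polterovich \cite{EnP} call a fiber of such a map on a closed manifold a stem if all other fibers are displaceable.

\begin{Cor}
In a closed symplectic manifold, every compact set disjoint from a stem is stably displaceable.
\end{Cor}

\section{Displacing commuting pieces}
In this section we fix a symplectic manifold $(N,\omega)$ and the following data.
\begin{itemize}
\item[(D1)] Pairwise Poisson commuting functions $H_1,\dots,H_m\in C_c^{\infty}(N)$. We put $S_i=\textrm{supp}\,H_i$, $S=\bigcup_i S_i$ and $H=\sum_i H_i$.
\item[(D2)] Maps $f_1,\dots,f_m\in\textrm{Ham}^c(N)$ such that the $m+1$ sets $S,f_1(S_1),\dots,f_m(S_m)$ are pairwise disjoint.
\item[(D3)] A closed $1$-form $\vartheta$ on $N$ with $\vartheta(X_{H_i})=0$ for all $i$. The case $\vartheta=0$ is allowed.
\end{itemize}

We call a Hamiltonian normalized if it has compact support (when $N$ is non-compact) or mean value zero (when $N$ is closed). A normalized Hamiltonian is determined by its vector field. If paths $\phi_t$ and $\phi'_t$ have Hamiltonians $K_t$ and $K'_t$, then $\phi_t\phi'_t$ and $\phi_t^{-1}$ have Hamiltonians
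\begin{equation}
K_t+K'_t\circ\phi_t^{-1}\qquad\textrm{and}\qquad -K_t\circ\phi_t .
\end{equation}

Let $h_i^s$ be the flow of $H_i$. Choose a Hamiltonian path $f_i^t$, $t\in[0,1]$, from the identity to $f_i$ which is constant near $t=0$ and $t=1$. Let $F_i$ be its normalized Hamiltonian. Put
\begin{equation*}
G=\sum_{i=1}^m\big(H_i-H_i\circ f_i^{-1}\big),
\end{equation*}
and let $g^s$ be the flow of $G$. This function is normalized, and $G=H$ on $S$ by (D2).

The $2m$ functions $H_i$ and $H_i\circ f_i^{-1}$ commute pairwise. Indeed, any two of them either commute by (D1) or have disjoint supports by (D2). Therefore
\begin{equation}
g^s=\prod_{i=1}^m h_i^s\,f_i\,h_i^{-s}\,f_i^{-1}.
\end{equation}
For $s\in\mathbb{R}$ and $t\in[0,1]$ we define
\begin{equation*}
\psi_{s,t}=\prod_{i=1}^m h_i^s\,f_i^t\,h_i^{-s}\,(f_i^t)^{-1},\qquad \ell_{s,t}=\psi_{s,t}^{-1}\,g^{st},
\end{equation*}
with the factors of the product in a fixed order.

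Near $t=0$ we have $\ell_{s,t}=g^{st}$. Near $t=1$ we have $\ell_{s,t}=g^{s(t-1)}$, by (4). So $\ell_{s,t}$ depends smoothly on $(s,t)\in\mathbb{R}\times S^1$. Also $\ell_{0,t}=\textrm{id}$.

By (3), the family $\ell_{s,t}$ is Hamiltonian in each of the two parameters. Let $L_{s,t}$ and $P_{s,t}$ be the normalized Hamiltonians with
\begin{equation*}
\partial_t\ell_{s,t}=X_{L_{s,t}}\circ\ell_{s,t},\qquad \partial_s\ell_{s,t}=X_{P_{s,t}}\circ\ell_{s,t}.
\end{equation*}
They are smooth on $\mathbb{R}\times S^1\times N$ and are supported in a fixed compact subset of $N$. Moreover $L_{0,t}=0$.

\begin{Lem}
Put $E_1=2\sum_i\max|F_i|$. For all $s$, $t$ and $x\in N$,
\begin{gather}
\big|L_{s,t}(\ell_{s,t}(x))-sG(x)\big|\le E_1,\\
\frac{\partial}{\partial s}\Big(L_{s,t}(\ell_{s,t}(x))\Big)=(\partial_tP_{s,t})(\ell_{s,t}(x)).
\end{gather}
\end{Lem}

\textrm{Proof}: Fix $s$. The path $t\mapsto\psi_{s,t}^{-1}$ is a product of the $2m$ paths $(f_i^t)^{\pm1}$ and of symplectomorphisms which do not depend on $t$. By (3), its normalized Hamiltonian $K_{s,t}$ is a sum of $2m$ terms, each equal to $\pm F_i(t,\cdot)$ composed with a symplectomorphism. Hence $|K_{s,t}|\le E_1$.

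Applying (3) once more gives $L_{s,t}=K_{s,t}+sG\circ\psi_{s,t}$. Since $G$ is invariant under its own flow,
\begin{equation*}
L_{s,t}(\ell_{s,t}(x))=K_{s,t}(\ell_{s,t}(x))+sG(g^{st}(x))=K_{s,t}(\ell_{s,t}(x))+sG(x).
\end{equation*}
This proves (5).

Formula (6) is Banyaga's identity \cite{B}, whose proof we recall. The vector fields $\partial_s+X_P$ and $\partial_t+X_L$ are the images of $\partial_s$ and $\partial_t$ under the diffeomorphism $(s,t,x)\mapsto(s,t,\ell_{s,t}(x))$. So they commute. Their bracket is the Hamiltonian vector field of
\begin{equation*}
\partial_sL-\partial_tP+dL(X_P).
\end{equation*}
For each $(s,t)$ this function on $N$ is normalized, so it vanishes. This is (6). \ \ $\Box$

\begin{Lem}
There is a constant $E_2$ such that, for all $s$, $t$ and $x$, the integral of $\vartheta$ along the path $\sigma\mapsto\ell_{\sigma,t}(x)$ from $\sigma=0$ to $\sigma=s$ has absolute value at most $E_2$.
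\end{Lem}

\textrm{Proof}: On the universal cover $\widetilde N$, write $\vartheta=dv$. For a diffeomorphism $\phi$ of $\widetilde N$, put $D(\phi)=\sup|v\circ\phi-v|$. Then
\begin{equation*}
D(\phi^{-1})=D(\phi),\qquad D(\phi\phi')\le D(\phi)+D(\phi').
\end{equation*}
Lift $h_i^s$ and $f_i^t$ to isotopies $\widetilde h_i^s$ and $\widetilde f_i^t$ starting at the identity. By (D3), $D(\widetilde h_i^s)=0$. Also $D(\widetilde f_i^t)\le b$, where $b=\max_i\max|\vartheta(X_{F_i})|<\infty$.

Define $\widetilde\psi_{s,t}$ by the same product as $\psi_{s,t}$, using these lifts. Put $\widetilde\ell_{s,t}=\widetilde\psi_{s,t}^{-1}\,\widetilde\psi_{st,1}$. By (4), this is a lift of $\ell_{s,t}$. It is continuous in $s$ and is the identity for $s=0$. So the integral in question equals $v(\widetilde\ell_{s,t}(\widetilde x))-v(\widetilde x)$, for any lift $\widetilde x$ of $x$.

The map $\widetilde\ell_{s,t}$ is a product of $4m$ factors with $D\le b$ and of further factors with $D=0$. Thus we may take $E_2=4mb$. \ \ $\Box$

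We now give $N\times S^1\times\mathbb{R}$, with coordinates $(x,t,\tau)$, the form
\begin{equation*}
\Omega_\vartheta=\omega+(d\tau+\vartheta)\wedge dt .
\end{equation*}
It is symplectic. Indeed, locally $\vartheta=dv$, and in the coordinates $(x,t,\tau+v)$ it is the product form on $N\times T^*S^1$.

\begin{Lem}
The Hamiltonian $P_s(x,t,\tau)=P_{s,t}(x)$, with $s$ as time, generates an isotopy $\Psi_s$ of $(N\times S^1\times\mathbb{R},\Omega_\vartheta)$ defined for all $s$. With $E=E_1+E_2$, the last coordinate $\tau(s)$ of $\Psi_s(x,t,\tau)$ satisfies
\begin{equation}
|\tau(s)-\tau+sH(x)|\le E\qquad\textrm{for all }x\in S\textrm{ and all }s,t,\tau .
\end{equation}
\end{Lem}

\textrm{Proof}: Hamilton's equations for $\Omega_\vartheta$ read
\begin{equation*}
\dot t=0,\qquad \dot x=X_{P_{s,t}}(x),\qquad \dot\tau+\vartheta(\dot x)=-(\partial_tP_{s,t})(x).
\end{equation*}
So $t$ is constant, the first coordinate is $\ell_{s,t}(x)$, and $\tau(s)$ is obtained by integration. By (6) and $L_{0,t}=0$,
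\begin{equation*}
\tau(s)=\tau-L_{s,t}(\ell_{s,t}(x))-\int_0^s\vartheta\big(\partial_\sigma\ell_{\sigma,t}(x)\big)\,d\sigma .
\end{equation*}
Now apply (5) and Lemma 2, and recall that $G=H$ on $S$. \ \ $\Box$

\begin{Rem}
{\rm The Hamiltonian $P_s$ does not have compact support in $\tau$. This causes no difficulty. Given a compact set and a compact time interval, we may multiply a Hamiltonian with complete flow by a compactly supported function with values in $[0,1]$ which equals $1$ near the trace of the set. The motion of the set is unchanged. We use such cut-offs without further comment.}
\end{Rem}

\textrm{Proof of Theorem 4}: Call a compact set removable if compactly supported Hamiltonian diffeomorphisms can move it off any given compact set.

We first show that if a compact set $K\subset N$ is displaceable, then $K\times S^1$ has a removable compact neighborhood in $N\times T^*S^1$. Choose $H_1\in C_c^\infty(N)$ with displaceable support and with $H_1=1$ on a compact neighborhood $K'$ of $K$. Apply Lemma 3 with $m=1$ and $\vartheta=0$. It shows that $\Psi_s$ maps $K'\times S^1\times[-1,1]$ into $\{\tau\le1+E-s\}$. Letting $s\to\infty$ proves the claim.

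Displaceability of a compact set passes to a neighborhood of it, and $\Phi$ is proper. So each $b\in B$ has a neighborhood whose preimage is stably displaceable. Choose $\rho_1,\dots,\rho_m\in C_c^\infty(\mathbb{R}^d)$, each supported in such a neighborhood, with $\sum\rho_i=1$ on $B$. Put $K_i=\Phi^{-1}(\textrm{supp}\,\rho_i)$.

A displaceable compact set stays displaceable after multiplication by the zero section of $T^*S^1$. Hence there is one $k$ such that every $K_i\times T^{k}$ is displaceable. By the claim, every $K_i\times T^{k+1}$ has a removable compact neighborhood in $N=M\times T^*T^{k+1}$.

Let $p\in\mathbb{R}^{k+1}$ be the fiber coordinate of $T^*T^{k+1}$, and let $\chi(p)$ be a bump function with $\chi(0)=1$. If its support is small enough, then the functions
\begin{equation*}
H_i=(\rho_i\circ\Phi)\,\chi(p)
\end{equation*}
have removable supports. They commute, so (D1) holds. By removability, we can choose $f_1,\dots,f_m$ one after another so that (D2) holds.

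We have $H=1$ on $\Phi^{-1}(B)\times T^{k+1}$. By Lemma 3 with $\vartheta=0$, the map $\Psi_s$ displaces $\Phi^{-1}(B)\times T^{k+2}$ as soon as $s>E$. \ \ $\Box$

\section{A four-manifold containing Zehnder's hypersurface}
Fix positive real numbers $a_1,a_2$. On $\mathbb{R}^2\times T^2$, with coordinates $(u_1,u_2,q_1,q_2)$, consider the form
\begin{equation}
\omega=a_1\,du_1\wedge dq_1+a_2\,du_2\wedge dq_2 .
\end{equation}
For $k\in\mathbb{Z}$, define a vertical and a horizontal half-strip by
\begin{align*}
V_k&=\{u\in\mathbb{R}^2\mid |u_1-k|<\tfrac25,\ u_2\ge k-1\},\\
V'_k&=\{u\in\mathbb{R}^2\mid |u_2-k-\tfrac12|<\tfrac25,\ u_1\ge k-\tfrac12\}.
\end{align*}
Let $\Delta$ be the union of all these half-strips. The edge of $V_k$ is the open segment in it where $u_2=k-1$. The edge of $V'_k$ is the open segment in it where $u_1=k-\frac12$.

The $V_k$ have pairwise disjoint closures, and so do the $V'_k$. On the edge of $V_k$ we have $u_2\in\mathbb{Z}$, so this edge has distance at least $\frac1{10}$ from every $V'_l$. On the edge of $V'_k$ we have $u_1\in\mathbb{Z}+\frac12$, so this edge has distance at least $\frac1{10}$ from every $V_l$. Consequently each half-strip is open in $\Delta$, and two different half-strips meet only away from all edges.

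Let $\widetilde W$ be obtained from $\Delta\times T^2$ by collapsing the $q_2$-circles over the edges of the $V_k$ and the $q_1$-circles over the edges of the $V'_k$. This is a symplectic cut in the sense of Lerman \cite{L}, and it has explicit charts. Put $Z=(-\frac25,\frac25)\times S^1$. Over $V_k$, use the coordinates $(v,q_1,z)\in Z\times\mathbb{C}$ given by
\begin{equation*}
v=u_1-k,\qquad z=\sqrt{a_2(u_2-k+1)/\pi}\;e^{2\pi iq_2}.
\end{equation*}
Over $V'_k$, use the coordinates $(v,q_2,z)\in Z\times\mathbb{C}$ given by
\begin{equation*}
v=u_2-k-\tfrac12,\qquad z=\sqrt{a_1(u_1-k+\tfrac12)/\pi}\;e^{2\pi iq_1}.
\end{equation*}
In these charts (8) becomes $a_1\,dv\wedge dq_1+\omega_{\mathbb{C}}$ and $a_2\,dv\wedge dq_2+\omega_{\mathbb{C}}$, where $\omega_{\mathbb{C}}$ is the standard area form. The transition maps are smooth, since $z\ne0$ on all overlaps. Points with different values of $u$ are separated by $u$, and points with the same value of $u$ lie in a common chart. So $\widetilde W$ is a Hausdorff symplectic manifold, on which $u_1$ and $u_2$ are smooth functions.

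The translation $u\mapsto u+(1,1)$ sends $V_k$ to $V_{k+1}$ and $V'_k$ to $V'_{k+1}$. It generates a free and proper symplectic action of $\mathbb{Z}$. We set
\begin{equation*}
W=\widetilde W/\mathbb{Z}.
\end{equation*}
The half-strips $V_k$ give one open subset $U_1\cong Z\times\mathbb{C}$ of $W$, and the $V'_k$ give another open subset $U_2\cong Z\times\mathbb{C}$. These cover $W$.

The function $r_2=u_2-u_1$ and the closed $1$-form $du_1$ descend to $W$. In the two charts,
\begin{equation}
r_2=\frac{\pi|z|^2}{a_2}-1-v\ \ \textrm{on }U_1,\qquad r_2=1+v-\frac{\pi|z|^2}{a_1}\ \ \textrm{on }U_2 .
\end{equation}

Now consider any $u\in\mathbb{R}^2$ with $|u_2-u_1|\le\frac1{20}$.
\begin{itemize}
\item If $|u_1-k|\le\frac3{10}$, then $u$ lies in the interior of $V_k$.
\item If $|u_1-k-\frac12|\le\frac3{10}$, then $|u_2-k-\frac12|\le\frac7{20}$, and $u$ lies in the interior of $V'_k$.
\end{itemize}
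At least one of these cases occurs for some $k$. Hence the set $\{|r_2|\le\frac1{20}\}\subset W$ is the compact collar $T^3\times[-\frac1{20},\frac1{20}]$, where $T^3$ has coordinates $(u_1\bmod1,q_1,q_2)$. We put
\begin{equation*}
\epsilon=\tfrac1{40},\qquad C=\{|r_2|\le\epsilon\}\subset W .
\end{equation*}

\begin{Lem}
There are functions $H_1,H_2$ and maps $f_1,f_2$ on $W$ which satisfy (D1) and (D2), such that $H_1+H_2=1$ on $C$. Condition (D3) holds for every constant multiple of $du_1$.
\end{Lem}

\textrm{Proof}: Take a partition of unity $\rho_1+\rho_2=1$ on $S^1$, with $\rho_1$ supported within distance $\frac3{10}$ of $0$ and $\rho_2$ supported within distance $\frac3{10}$ of $\frac12$. Take $\chi\in C_c^\infty((-\frac1{20},\frac1{20}))$ with $\chi=1$ on $[-\epsilon,\epsilon]$. Define
\begin{equation*}
H_i=\rho_i(u_1)\,\chi(r_2).
\end{equation*}
Then $H_1+H_2=1$ on $C$. Both functions depend only on $u$, so their flows preserve $u$. This gives (D1) and (D3).

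By the two cases listed above, $S_i$ is a compact subset of $U_i$. Translations of the factor $\mathbb{C}$ in $U_i\cong Z\times\mathbb{C}$ are Hamiltonian. By (9), a long translation maps $S_1$ into $\{r_2>1\}$, and a long translation maps $S_2$ into $\{r_2<-1\}$. Cut off the two Hamiltonians so that they have compact support in $U_1$ and $U_2$, and extend them by zero. This gives $f_1,f_2\in\textrm{Ham}^c(W)$. Since $|r_2|\le\frac1{20}$ on $S_1\cup S_2$, condition (D2) holds. \ \ $\Box$

\section{Proof of the main results}
Let $n\ge2$, and choose positive numbers $a_1,\dots,a_n$ which are linearly independent over $\mathbb{Q}$. Let $(W,\omega)$ be the manifold of Section 4 for $a_1,a_2$. Define
\begin{equation*}
M_n=W\times T^{n-2}\times\mathbb{R}^{n-2},\qquad \Omega=\omega+\sum_{j=3}^n a_j\,(dr_j+du_1)\wedge dq_j ,
\end{equation*}
where $q_3,\dots,q_n$ and $r_3,\dots,r_n$ are the coordinates on the last two factors. In the local coordinates $u_j=r_j+u_1$ for $j\ge3$, the form $\Omega$ is a product. So it is symplectic. Note that $M_2=W$.

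Write $r=(r_2,\dots,r_n)$, and let
\begin{equation*}
A_n=\{|r|\le\epsilon\}\subset M_n .
\end{equation*}
This is the product of the torus $T^{n+1}$, with coordinates $(u_1\bmod1,q_1,\dots,q_n)$, and a closed ball in $\mathbb{R}^{n-1}$. On $A_n$,
\begin{equation}
\Omega=du_1\wedge\Big(\sum_{j=1}^na_j\,dq_j\Big)+\sum_{j=2}^na_j\,dr_j\wedge dq_j .
\end{equation}

The next lemma is Zehnder's observation \cite{Z}, in the version for coisotropic tori which also underlies \cite{U2}.

\begin{Lem}
A Hamiltonian $h(r)$ on $A_n$ has no non-constant periodic orbit. For $n\ge3$ and $0<c\le\epsilon$, the hypersurface $\Sigma_c=\{|r|=c\}$ is stable.
\end{Lem}

\textrm{Proof}: By (10), $X_h=\sum_{j=1}^n\xi_j(r)\,\partial_{q_j}$, where
\begin{equation*}
\xi_j=\frac1{a_j}\frac{\partial h}{\partial r_j}\quad(j\ge2),\qquad \sum_{j=1}^na_j\xi_j=0 .
\end{equation*}
So $r$ is constant along each orbit, and $q$ moves linearly. If an orbit has period $T>0$, then $k=T\xi$ belongs to $\mathbb{Z}^n$ and satisfies $\sum a_jk_j=0$. Rational independence gives $k=0$, so the orbit is constant.

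For the second statement, take $h=\frac12|r|^2$ and $\lambda=\sum_{j\ge2}a_jr_j\,dq_j$. The field $X_h$ spans the characteristic line field of $\Sigma_c$. We have $\lambda(X_h)=c^2>0$. Also $d\lambda(X_h,\cdot)=-dh$, which vanishes on $T\Sigma_c$. \ \ $\Box$

\textrm{Proof of Theorem 3}: Take $n=2$, so that $A_2=C$. Lemma 5 with $h=r_2$ shows that no hypersurface $T^3\times\{c\}$ has a closed characteristic. Apply Lemma 3 to the data of Lemma 4, with $\vartheta=0$. Since $H=1$ on $C$, inequality (7) shows that $\Psi_s$ displaces $C\times S^1$ in $W\times T^*S^1$ for $s>E$. \ \ $\Box$

\textrm{Proof of Theorem 2}: Let $n\ge3$, $M=M_n$ and $A=A_n$. Statements (2) and (3) of the theorem follow from Lemma 5. It remains to displace $A$.

First let $n=3$. Put $t=q_3$, $\tau=a_3r_3$ and $\vartheta=a_3\,du_1$. Then $M_3$ is exactly the manifold $(W\times S^1\times\mathbb{R},\Omega_\vartheta)$ of Section 3. Apply Lemma 3 to the data of Lemma 4, and fix $s_0>E+2a_3\epsilon$. A point $(x,t,\tau)\in A_3$ has $x\in C$ and $\tau\le a_3\epsilon$. So (7) gives
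\begin{equation*}
\tau(s_0)\le a_3\epsilon-s_0+E<-a_3\epsilon .
\end{equation*}
Thus $\Psi_{s_0}(A_3)\subset\{r_3<-\epsilon\}$, and this set is disjoint from $A_3$.

For $n>3$, pull $P_s$ back by the projection $M_n\to M_3$. In the local product coordinates, the resulting flow covers $\Psi_s$ and keeps $q_j$ and $u_j$ constant for $j\ge4$. It is therefore complete. The projection maps $A_n$ into $A_3$, so at time $s_0$ the flow again maps $A_n$ into $\{r_3<-\epsilon\}$.

Since $A_n$ is compact, a cut-off gives $e(A_n,M_n)<\infty$. Finally, multiplying $\Omega$ by a positive constant multiplies the displacement energy by that constant and does not affect statements (2) and (3). A small enough constant gives $e(A,M)<\delta$. \ \ $\Box$

\begin{Rem}
{\rm We point out a conflict with the literature. Theorem 1.1 of \cite{LM} states, for every symplectic manifold, that the displacement energy of a compact set is at least half of its Gromov width. Our example shows that this statement also needs a hypothesis in the non-compact case.

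Let $n\ge3$. Let $\widetilde M$ be the cover of $M_n$ obtained by replacing $W$ with $\widetilde W$, and let $\widetilde A$ be the preimage of $A_n$. Put $x_1=\sum_{j=1}^n a_jq_j$, and $x_j=a_jq_j$ for $j\ge2$. By (10), the pairs $(u_1,x_1)$ and $(r_j,x_j)$ are Darboux coordinates on the universal cover of $\widetilde A$. Given $R>0$, consider the box
\begin{equation*}
|u_1|<R/\eta,\quad |x_1|<\eta,\qquad |r_j|<\epsilon/\sqrt n,\quad |x_j|<R\quad(j\ge2).
\end{equation*}
Only finitely many non-zero $k\in\mathbb{Z}^n$ satisfy $|\sum a_jk_j|<1$ and $|a_jk_j|<2R$ for $j\ge2$. Each of them has $\sum a_jk_j\ne0$. So the box embeds in $\widetilde A$ when $\eta$ is small. Each of its rectangular factors has area at least $4R\epsilon/\sqrt n$. Hence $\widetilde A$ contains arbitrarily large symplectic balls.

On the other hand, the lift of $P_s$, $0\le s\le s_0$, is a bounded Hamiltonian which displaces $\widetilde A$. After a cut-off, each of these balls has displacement energy at most $2s_0\max_{0\le s\le s_0}|P_s|$, a bound independent of $R$.

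We use no result of \cite{LM}. The inequality for the Gromov width on closed and convex manifolds is not affected, since there it follows from Theorem 1.}
\end{Rem}

\end{document}
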